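\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{An elementary proof of the $(q,t)$-hook formula\\
for Birds, Banners and all $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ishikawa's theorem that Okada's $(q,t)$-hook
formula holds for birds and banners. It uses neither Macdonald polynomials
nor Gasper's transformation. We remove the elements of the poset one at a
time, using the $q$-binomial theorem and a rational function identity of
Ruijsenaars, which we prove in a few lines. The same argument proves
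Okada's conjecture for every connected $d$-complete poset.
\end{abstract}

\section{Introduction and the main results}

Our goal is an elementary proof of Okada's $(q,t)$-hook formula for birds
and banners (Theorem~\ref{th:main}). The proof depends so little on the
shape of these posets that it extends to all connected $d$-complete posets
(Theorem~\ref{th:all}).

Okada \cite{Oka} conjectured the formula and established it for shapes and
shifted shapes. Ishikawa \cite{Ish1} added birds and banners, two more of
Proctor's fifteen irreducible classes \cite{Pro1}. He combined the Pieri
and skew Cauchy formulas for Macdonald polynomials with an identity of
Warnaar and Gasper's ${}_{12}W_{11}$ transformation. With Jouhet he later
reduced the case of tailed insets to another Macdonald polynomial identity
\cite{Ish2}. We know of no earlier proof of the whole conjecture.

We show that deleting a minimal element removes one factor from the
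generating function and reflects its variables. For $q=t$ this is the
induction behind the toggle description of RSK, given by Pak \cite{Pak}
for shapes (see also \cite{Hop}) and by Nguyen, Vulakh and Woodruff
\cite{NVW} for $d$-complete posets. For general $q$ and $t$ we replace the
toggles by a consequence of Ruijsenaars' identity \cite{Rui}.

The rest of this section contains the definitions, the theorems and the
facts about colors that we need. Section~\ref{sec:R} proves and
specializes Ruijsenaars' identity. Section~\ref{sec:refl} rewrites the two
sides of the hook formula, and Section~\ref{sec:proof} shows that they
agree.

\medskip
Put $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Following \cite{Oka}, for
integers $n,m\ge0$ let
\[
f(n;m)=\frac{(t^{m+1};q)_n}{(qt^m;q)_n},\qquad
F(x)=\frac{(tx;q)_\infty}{(x;q)_\infty}.
\]
(The denominator of $f$ is misprinted in \cite{Ish1}.) The only summation
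formula we quote is the $q$-binomial theorem \cite[\S1.3]{GR},
\begin{equation}\label{eq:binomial}
F(x)=\sum_{l\ge0}f(l;0)\,x^l .
\end{equation}
The coefficients of the series to be compared are rational in $q$ and $t$.
We may therefore fix real numbers $0<q,t<1$ with $\log q/\log t$
irrational. Then $f(n;m)$ is positive, and it has a positive limit
$f(\infty;m)$ as $n\to\infty$.

All posets are finite, and $x\lessdot y$ means that $y$ covers $x$. For
$k\ge3$, a \emph{$d_k$-interval} is an interval consisting of two
incomparable elements (its \emph{sides}), a chain of $k-2$ elements above
both, and a chain of $k-2$ elements below both. We say
\emph{$d$-interval} if $k$ is unspecified, and \emph{diamond} if $k=3$.
For $k\ge4$, a \emph{$d_k^-$-interval} is an interval isomorphic to a
$d_k$-interval without its top. A \emph{$d_3^-$-interval} is an element
together with two elements covering it. A poset is \emph{$d$-complete} if,
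for all $k\ge3$,
\begin{enumerate}
\item[(D1)] each $d_k^-$-interval is completed to a $d_k$-interval by an
element covering its maximal elements;
\item[(D2)] the top of a $d_k$-interval covers nothing outside that
interval;
\item[(D3)] no two $d_k^-$-intervals differ only in their minimal
elements.
\end{enumerate}

A connected $d$-complete poset $P$ has a greatest element and a rank
function $r$, with $r(y)=r(x)+1$ for $x\lessdot y$ \cite[\S3]{Pro1}. Its
\emph{top tree} $T$ is the part of the Hasse diagram formed by those $x$
for which no $y\ge x$ is covered by two elements. Its \emph{coloring} is
the unique map $c:P\to T$ which is the identity on $T$ and satisfies the
following \cite[Proposition~8.6]{Pro2}.
\begin{enumerate}
\item[(C1)] Incomparable elements have distinct colors.
\item[(C2)] If an interval is a chain, its elements have distinct colors.
\item[(C3)] The top and the bottom of a $d$-interval have the same color.
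\end{enumerate}
Adjoin a new greatest element $\hat1$, with a color of its own, to obtain
the ranked poset $\widehat P$ and its top tree $\widehat T$. We write
$\sim$ for adjacency in $\widehat T$. An element $y\in\widehat P$ is a
\emph{neighbor} of the color $\kappa$ if $c(y)\sim\kappa$.

\begin{definition}
Order cells by $(i,j)\ge(i',j')$ if $i\le i'$ and $j\le j'$.
\begin{enumerate}
\item[(1)] The \emph{body} of a bird is a Young diagram containing $(2,2)$
but not $(3,3)$. Put $v_0=(1,1)$ and $w_0=(2,2)$, and let $\ell\ge1$.
\item[(2)] The \emph{body} of a banner is a shifted diagram
$\{(i,j):1\le i\le4,\ i\le j<\alpha_i+i\}$ with
$\alpha_1>\alpha_2>\alpha_3>\alpha_4>0$. Put $v_0=(1,2)$, $w_0=(2,3)$,
$v_1=(1,1)$ and $w_1=(3,3)$, and let $\ell\ge2$.
\end{enumerate}
The \emph{bird} or \emph{banner} is obtained from its body by adjoining
the remaining elements of a \emph{head}
$v_0\lessdot v_1\lessdot\dots\lessdot v_\ell$ and a \emph{tail}
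$w_\ell\lessdot\dots\lessdot w_1\lessdot w_0$, with no other new covering
relations.
\end{definition}
These are the posets $P_3(\alpha,\beta;\ell)$ and $P_6(\alpha;\ell)$ of
\cite{Ish1}. As in that paper, they need not be slant irreducible.

Take a variable $z_\kappa$ for each $\kappa\in T$. The \emph{hook
monomials} $z[H_P(v)]$ are determined by two rules.
\begin{enumerate}
\item[(a)] If $v$ is the top of no $d$-interval, then
$z[H_P(v)]=\prod_{y\le v}z_{c(y)}$.
\item[(b)] If $[w,v]$ is a $d$-interval with sides $x$ and $y$, then
$z[H_P(v)]\,z[H_P(w)]=z[H_P(x)]\,z[H_P(y)]$.
\end{enumerate}

\begin{definition}
Let $Q$ be a filter (an upward closed subset) of $P$, with the colors and
ranks of $P$, and let $\widehat Q=Q\cup\{\hat1\}$. A \emph{$Q$-partition}
is an order-reversing map $\pi:Q\to\{0,1,2,\dots\}$. We set $\pi(\hat1)=0$
and
\begin{equation}\label{eq:W}
W_Q(\pi)=
\frac{\displaystyle
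\prod_{\substack{x<y\text{ in }\widehat Q\\ c(x)\sim c(y)}}
f\bigl(\pi(x)-\pi(y);\,e(x,y)-\tfrac12\bigr)}
{\displaystyle
\prod_{\substack{x<y\text{ in }Q\\ c(x)=c(y)}}
f\bigl(\pi(x)-\pi(y);\,e(x,y)\bigr)\,
f\bigl(\pi(x)-\pi(y);\,e(x,y)-1\bigr)},
\end{equation}
where $e(x,y)=(r(y)-r(x))/2$. Summing over all $Q$-partitions, we put
\[
Z_Q=\sum_\pi W_Q(\pi)\,z^\pi,\qquad
z^\pi=\prod_{x\in Q}z_{c(x)}^{\pi(x)} .
\]
\end{definition}

\begin{conjecture}[Okada \cite{Oka}]
Every connected $d$-complete poset $P$ satisfies
\begin{equation}\label{eq:hook}
Z_P=\prod_{v\in P}F\bigl(z[H_P(v)]\bigr).
\end{equation}
\end{conjecture}

\begin{theorem}[Ishikawa \cite{Ish1}]\label{th:main}
Formula \eqref{eq:hook} holds for all birds and banners.
\end{theorem}

\begin{theorem}\label{th:all}
Formula \eqref{eq:hook} holds for all connected $d$-complete posets.
\end{theorem}

From now on $P$ is a bird or a banner, except in the proof of
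Theorem~\ref{th:all} at the very end. Its shape is used only in the next
proposition.

\begin{prop}\label{pr:colors}
The coloring of $P$ has the following properties.
\begin{enumerate}
\item[(1)] If $x\lessdot y$, then $c(x)\sim c(y)$. Elements with equal or
adjacent colors are comparable.
\item[(2)] The $d$-intervals are exactly the intervals $[w,v]$ between
consecutive elements of one color. Such an interval contains exactly two
neighbors of that color, namely its elements which cover $w$ or are
covered by $v$.
\item[(3)] If $x\in P$ is the highest element of its color, then exactly
one neighbor of $c(x)$ lies above $x$ in $\widehat P$, and it covers $x$.
\item[(4)] Let $v\in P$ be the lowest element of its color, and let $w<v$
be the highest element of color $c(w)$ below $v$. Then $[w,v]$ contains
exactly one neighbor of $c(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
The $d$-intervals are the $2\times2$ squares of the body, the intervals
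$[w_i,v_i]$ and, in a banner, $[(4,4),(2,2)]$. By (C3) we can name the
colors so that $v_i$ and $w_i$ have color $\bar i$ for $i\ge1$, and every
other cell $(i,j)$ has color $j-i$. The edges of $T$ join consecutive
integers and form the path $c(v_0)\sim\bar1\sim\dots\sim\bar\ell$.
Statements (1) and (2) are read off from this description. In (3) we have
$x\in T$, and the elements above $x$ form a path in the tree $\widehat T$.

For (4) it is enough to see that $[w,v]$ is a chain, because its colors
then form a path in $T$ by (C2) and (1). If $v$ is outside the body, it
lies in the tail and the claim is clear. If $v$ is the cell $(3,3)$ of a
banner, then $w$ lies in row $3$ or in the tail, or $w=(4,4)$, and $[w,v]$
is a chain in each case. Otherwise $v=(i,j)$ and $(i+1,j+1)$ is not in the
body. The elements below $v$ then lie in row $i$, column $j$ or the tail,
and they form a rooted tree with root $v$.
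\end{proof}

\section{Ruijsenaars' identity}\label{sec:R}

In this section we prove the symmetry on which the argument rests.
Lemma~\ref{lem:R} is the trigonometric case of \cite[Theorem~A.2]{Rui},
and its proof is a standard residue argument. Theorem~\ref{th:sym} is a
transformation of the type found by Langer, Schlosser and Warnaar
\cite{LSW}. We obtain it by the multiple principal specialization of
Kajihara and Noumi \cite{KN}, which was applied to Ruijsenaars' identity
in \cite{HLNR}. No novelty is claimed for either statement.

The rational function
\[
\omega(u)=\frac{(1-qu)(1-tu/q)}{(1-u)(1-tu)}
\]
satisfies
\begin{equation}\label{eq:omega}
\omega(0)=\omega(\infty)=1,\qquad \omega(1/q)=0,\qquad
\omega\bigl(1/(tu)\bigr)=\omega(u).
\end{equation}

\begin{lemma}[Ruijsenaars]\label{lem:R}
Let $U=\{u_1,\dots,u_N\}$ be a set of variables. For $I\subseteq U$ put
$K_U(I)=\prod_{u\in I,\ u'\in U\setminus I}\omega(u'/u)$. Then
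\[
D_U:=\sum_{I\subseteq U}K_U(I)\bigl(z^{|I|}-z^{|U\setminus I|}\bigr)=0 .
\]
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. The function $D_U$
is symmetric in $u_1,\dots,u_N$. Its only possible poles are simple ones
along $u_i=u_j$ and $u_i=tu_j$. There is no pole along $u_i=u_j$, since
$(u_i-u_j)D_U$ is antisymmetric in $u_i,u_j$ and so vanishes there.

Put $V=U\setminus\{u_1,u_2\}$. The terms with a pole along $u_1=tu_2$ have
$I=\{u_1\}\cup J$ with $J\subseteq V$, and for them
\[
K_U(I)=\omega(u_2/u_1)\,K_V(J)
\prod_{u\in J}\omega(u_2/u)\prod_{u\in V\setminus J}\omega(u/u_1).
\]
At $u_1=tu_2$ the last two products combine, by \eqref{eq:omega}, into
$\prod_{u\in V}\omega(u_2/u)$, which does not depend on $J$. Hence the
residue is a multiple of $zD_V=0$.

By symmetry $D_U$ has no poles at all, so it is a polynomial in $u_1$. As
$u_1\to\infty$ it tends to $(1+z)D_{U\setminus\{u_1\}}=0$. Thus $D_U=0$.
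\end{proof}

Fix integers
\begin{equation}\label{eq:ab}
a_1\le b_1\le a_2\le b_2\le\dots\le a_k\le b_k,\qquad e_1<e_2<\dots<e_k,
\end{equation}
and put $e_{ij}=e_j-e_i$. For an integer vector $n=(n_1,\dots,n_k)$ with
$a_j\le n_j\le b_j$ for all $j$, write $|n|=n_1+\dots+n_k$ and
\begin{equation}\label{eq:Phi}
\Phi(n)=\prod_{i\le j}f(n_j-a_i;e_{ij})\,f(b_j-n_i;e_{ij})
\prod_{i<j}\frac{f(a_j-n_i;e_{ij}-1)\,f(n_j-b_i;e_{ij}-1)}
{f(n_j-n_i;e_{ij})\,f(n_j-n_i;e_{ij}-1)} .
\end{equation}

\begin{theorem}\label{th:sym}
Summing over all such $n$, we have
\begin{equation}\label{eq:sym}
\sum_n\Phi(n)\,z^{|n|}=\sum_n\Phi(n)\,z^{|a|+|b|-|n|}.
\end{equation}
\end{theorem}

\begin{proof}
Specialize $U$ in Lemma~\ref{lem:R} to the union of the strings
$U_j=\{t^{e_j}q^m:a_j\le m<b_j\}$. No pole is met, because all the
exponents $m$ are distinct. Since $\omega(1/q)=0$, the product $K_U(I)$
vanishes unless $I$ is one of the sets
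\[
I_n=\bigcup_{j}\{t^{e_j}q^m:a_j\le m<n_j\}.
\]
Here $|I_n|=|n|-|a|$ and $|U\setminus I_n|=|b|-|n|$. So it suffices to
show that $K_U(I_n)/\Phi(n)$ is nonzero and independent of $n$.

For $m\ge1$ and $e\ge0$ the definition of $f$ gives
\[
\omega(t^eq^m)=\frac{f(m;e)^2}{f(m-1;e)\,f(m+1;e)} .
\]
For integers $A\le B\le C\le D$ we therefore have the telescoping product
\begin{equation}\label{eq:tel}
\prod_{A\le l<B}\ \prod_{C\le m<D}\omega(t^eq^{m-l})
=\frac{f(C-A;e)\,f(D-B;e)}{f(C-B;e)\,f(D-A;e)} .
\end{equation}
Group the pairs $u\in I_n$, $u'\in U\setminus I_n$ by their strings. The
pairs with $u\in U_i$, $u'\in U_j$ and $i\le j$ contribute \eqref{eq:tel}
with $(A,B,C,D)=(a_i,n_i,n_j,b_j)$ and $e=e_{ij}$. For the pairs with
$u\in U_j$, $u'\in U_i$ and $i<j$, write $\omega(u'/u)=\omega(u/(tu'))$.
They contribute \eqref{eq:tel} with $(A,B,C,D)=(n_i,b_i,a_j,n_j)$ and
$e=e_{ij}-1$. Altogether,
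\[
K_U(I_n)=\frac{\Phi(n)}
{\prod_{i\le j}f(b_j-a_i;e_{ij})\prod_{i<j}f(a_j-b_i;e_{ij}-1)} .
\qedhere
\]
\end{proof}

\section{$(q,t)$-hook formula and reflections}\label{sec:refl}

In this section we look at the two sides of \eqref{eq:hook} in turn. On
the left, the part of the weight that involves one color is essentially
$\Phi$. On the right, the hook monomials are generated by reflections.

Let $\Phi'(n)$ be the product \eqref{eq:Phi} with all factors containing
$b_k$ deleted. Let $\Phi''(n')$, where $n'=(n_1,\dots,n_{k-1})$, be the
same product with all factors containing $b_k$ or $n_k$ deleted. We use
them on the ranges
\begin{equation}\label{eq:range}
R'=\{n: a_j\le n_j\le b_j\ (j<k),\ a_k\le n_k\},\qquad
R''=\{n': a_j\le n_j\le b_j\ (j<k)\}.
\end{equation}
We also put $S=a_1+\dots+a_k+b_1+\dots+b_{k-1}$. None of these objects
depends on $b_k$.

\begin{prop}\label{pr:left}
Let $v$ be a minimal element of a filter $Q$, let $\kappa=c(v)$, and let
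$x_1>\dots>x_k=v$ be the elements of $Q$ of color $\kappa$. Fix an
order-reversing map $\sigma$ from the subposet
$\widehat Q\setminus\{x_1,\dots,x_k\}$ to the integers, with
$\sigma(\hat1)=0$. Then there are integers $a_1,b_1,\dots,b_{k-1},a_k$ and
$e_1,\dots,e_k$ as in \eqref{eq:ab}, and a number $G$, with the following
properties.
\begin{enumerate}
\item[(1)] Extending $\sigma$ by $x_j\mapsto n_j$ $(j\le k)$ gives a
$Q$-partition exactly when $n\in R'$. Its weight is $G\,\Phi'(n)$.
\item[(2)] Extending $\sigma$ by $x_j\mapsto n_j$ $(j<k)$ gives a
$(Q\setminus\{v\})$-partition exactly when $n'\in R''$. Its weight is
$G\,\Phi''(n')$.
\item[(3)] The sum of $\sigma$ over the neighbors of $\kappa$ in
$\widehat Q$ is $S$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{pr:colors}~(1), the neighbors of $\kappa$ in
$\widehat Q$ are comparable with every $x_j$, and so lie above $v$. By
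parts (2) and (3) of that proposition, one of them lies above $x_1$ and
two lie in each interval $[x_{j+1},x_j]$. They can be listed as
\[
x_1^+,\ x_1^-,\ x_2^+,\ \dots,\ x_{k-1}^-,\ x_k^+,
\qquad\text{where } x_j^-\lessdot x_j\lessdot x_j^+ .
\]
Either $x_j^->x_{j+1}^+$, or these two elements are the sides of a
diamond. In the second case we choose their names so that
$\sigma(x_j^-)\le\sigma(x_{j+1}^+)$. Put
\[
a_j=\sigma(x_j^+),\qquad b_j=\sigma(x_j^-),\qquad e_j=e(x_j,x_1).
\]
Then \eqref{eq:ab} and (3) hold. Every covering relation involving $x_j$
joins it to a neighbor of $\kappa$. The largest value of $\sigma$ on the
neighbors above $x_j$ is $a_j$, and for $j<k$ the smallest value on those
below is $b_j$. This gives the ranges $R'$ and $R''$.

Let $G$ be the product of the factors of \eqref{eq:W} which involve no
$x_j$. Since $r(x_j^\pm)=r(x_j)\pm1$, the other factors are as follows:
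\[
\begin{array}{lll}
x_j<x_i^+ & (i\le j): & f(n_j-a_i;e_{ij}),\\[2pt]
x_j^-<x_i & (i\le j<k): & f(b_j-n_i;e_{ij}),\\[2pt]
x_j^+<x_i & (i<j): & f(a_j-n_i;e_{ij}-1),\\[2pt]
x_j<x_i^- & (i<j): & f(n_j-b_i;e_{ij}-1),\\[2pt]
x_j<x_i & (i<j): & f(n_j-n_i;e_{ij})^{-1}f(n_j-n_i;e_{ij}-1)^{-1}.
\end{array}
\]
Their product is $\Phi'(n)$. Removing $v=x_k$ deletes exactly the factors
containing $n_k$, which leaves $\Phi''(n')$.
\end{proof}

For $\kappa\in T$, the \emph{reflection} $s_\kappa$ is the automorphism of
the group of Laurent monomials given by
\[
s_\kappa(z_\kappa)=z_\kappa^{-1},\qquad
s_\kappa(z_\lambda)=z_\kappa z_\lambda\ \text{ if }\lambda\sim\kappa,
\qquad
s_\kappa(z_\lambda)=z_\lambda\ \text{ otherwise.}
\]
It acts on series term by term. List the elements of $P$ as
$p_1,\dots,p_N$ so that $p_i<p_j$ implies $i<j$. Then $p_i$ is minimal in
the filter $Q_i=\{p_i,\dots,p_N\}$. Abbreviate $s_{c(p_i)}$ to $s_i$, and
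put
\[
h(p_j)=s_1s_2\cdots s_{j-1}\bigl(z_{c(p_j)}\bigr).
\]
The next fact is known \cite[\S2.2]{NO}. We include a proof so that
Theorem~\ref{th:main} does not depend on that reference.

\begin{prop}\label{pr:right}
We have $z[H_P(v)]=h(v)$ for all $v\in P$.
\end{prop}

\begin{proof}
We check that $h$ obeys rules (a) and (b). Let $v=p_j$. The numbers
(1)--(4) refer to Proposition~\ref{pr:colors}.

(a) Here $v$ is the lowest element of its color, by (2). Put
$m_i=\prod_{y\in Q_i,\,y\le v}z_{c(y)}$. Since $m_j=z_{c(v)}$, it is
enough to show that $s_i(m_{i+1})=m_i$ for $i<j$. Let $\kappa=c(p_i)$. By
(1) we have $s_i(m_{i+1})=m_{i+1}z_\kappa^{A-2B}$, where $A$ counts the
neighbors of $\kappa$, and $B$ the elements of color $\kappa$, in
$\{y:p_i<y\le v\}$. If $p_i\not<v$, then $A=B=0$. If $p_i<v$, then
$A=2B+1$ by (2) and (4). In both cases we obtain $m_i$.

(b) Let $[w,v]$ be a $d$-interval with $w=p_i$. Let $\kappa=c(v)$, and let
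$y,y'$ be the two neighbors of $\kappa$ in $[w,v]$. The monomials
$g_l=s_1\cdots s_l(z_\kappa)$ satisfy $g_i=h(w)^{-1}$ and $g_{j-1}=h(v)$.
For $i<l<j$, (1) and (2) give $g_l=g_{l-1}h(p_l)$ if $p_l\in\{y,y'\}$, and
$g_l=g_{l-1}$ otherwise. Hence
\[
h(v)h(w)=h(y)h(y').
\]
For a diamond this is rule (b). Otherwise $y$ and $y'$ are the ends of a
smaller $d$-interval with the same sides, and induction on the size of the
interval applies.
\end{proof}

\section{Proof by Ruijsenaars' identity}\label{sec:proof}

The hook formula will follow by iterating a single recurrence.

\begin{theorem}\label{th:step}
If $v$ is a minimal element of a filter $Q$ and $\kappa=c(v)$, then
\[
Z_Q=F(z_\kappa)\,s_\kappa\bigl(Z_{Q\setminus\{v\}}\bigr).
\]
\end{theorem}

We first let $b_k\to\infty$ in Theorem~\ref{th:sym}. A limit of the same
kind is used in \cite{SV} to relate the symmetry of Macdonald polynomials
to their skew Cauchy identity.

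\begin{lemma}\label{lem:limit}
We have
\begin{equation}\label{eq:limit}
\sum_{n\in R'}\Phi'(n)\,z^{|n|}
=F(z)\sum_{n'\in R''}\Phi''(n')\,z^{S-|n'|}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $M$ and compare the coefficients of $z^M$ in \eqref{eq:sym}, writing
$n_k=b_k-l$ on the right. For all large $b_k$ we get
\[
\sum_{\substack{n\in R'\\ |n|=M}}\Phi(n)
=\sum_{\substack{n'\in R'',\ l\ge0\\ S-|n'|+l=M}}\Phi(n',b_k-l).
\]
Both index sets are finite and independent of $b_k$. Let $b_k\to\infty$,
and put $L=\prod_{i\le k}f(\infty;e_{ik})>0$. On the left,
\[
\Phi(n)=\Phi'(n)\prod_{i\le k}f(b_k-n_i;e_{ik})
\longrightarrow L\,\Phi'(n).
\]
On the right $n_k=b_k-l$ also tends to infinity, so
\[
\frac{\Phi(n',n_k)}{\Phi''(n')}
=f(l;0)\prod_{i\le k}f(n_k-a_i;e_{ik})
\prod_{i<k}\frac{f(b_k-n_i;e_{ik})\,f(n_k-b_i;e_{ik}-1)}
{f(n_k-n_i;e_{ik})\,f(n_k-n_i;e_{ik}-1)}
\longrightarrow L\,f(l;0).
\]
Cancel $L$. By \eqref{eq:binomial}, what remains is the equality of the
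coefficients of $z^M$ in \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:step}]
Fix $\sigma$ as in Proposition~\ref{pr:left}, and let $z^\sigma$ be the
product of $z_{c(x)}^{\sigma(x)}$ over the $x\in Q$ with $c(x)\ne\kappa$.
The extensions of $\sigma$ contribute
\[
G\,z^\sigma\sum_{n\in R'}\Phi'(n)\,z_\kappa^{|n|}\quad\text{to }Z_Q,
\qquad
G\,z^\sigma\sum_{n'\in R''}\Phi''(n')\,z_\kappa^{|n'|}
\quad\text{to }Z_{Q\setminus\{v\}}.
\]
By Proposition~\ref{pr:left}~(3), $s_\kappa$ sends
$z^\sigma z_\kappa^{|n'|}$ to $z^\sigma z_\kappa^{S-|n'|}$. Apply
Lemma~\ref{lem:limit} and sum over $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:step} to $Q_1=P,Q_2,\dots,Q_N$ in turn. All terms
have positive coefficients, so the sums may be rearranged freely. Since
$Z_\emptyset=1$, we obtain
\[
Z_P=F(h(p_1))\,s_1(Z_{Q_2})
=F(h(p_1))\,F(h(p_2))\,s_1s_2(Z_{Q_3})
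=\dots=\prod_{j=1}^N F(h(p_j)).
\]
By Proposition~\ref{pr:right} this is \eqref{eq:hook}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
The proof just given needs only Proposition~\ref{pr:colors}~(1)--(3) and
the statement of Proposition~\ref{pr:right}. Let $P$ be any connected
$d$-complete poset. We quote two standard facts, neither of which involves
$q$ or $t$.
\begin{itemize}
\item If $x\lessdot y$, then $c(x)\sim c(y)$, and elements with equal or
adjacent colors are comparable \cite[\S2.1, (C4) and (C5)]{NO}. This is
Proposition~\ref{pr:colors}~(1).
\item Regard $T$ as a Dynkin diagram with simple roots $\alpha_\kappa$,
and put $z_\kappa=e^{\alpha_\kappa}$. Then $z[H_P(p_j)]=e^{\beta}$ with
$\beta=s_1\cdots s_{j-1}\alpha_{c(p_j)}$ \cite[\S2.2]{NO}. This is
Proposition~\ref{pr:right}.
\end{itemize}
Since $T$ is a filter containing each color once, it consists of the
highest elements of the colors. So Proposition~\ref{pr:colors}~(3) follows
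as before, and only Proposition~\ref{pr:colors}~(2) remains.

Let $[w,v]$ be a $d$-interval. By (C2), the colors from $v$ down to either
side form a path in $T$. By (C3), applied to the nested $d$-intervals, the
lower chain repeats the colors of the upper chain in reverse order. Hence
$w$ and $v$ are consecutive in their color, and the neighbors of this
color in $[w,v]$ are as claimed.

For the converse it suffices to show that every $w\in P\setminus T$ is the
bottom of a $d$-interval. If two elements cover $w$, this is (D1).
Otherwise $w$ is covered by a single element $w'$, and $w'\notin T$. By
downward induction $w'$ is the bottom of a $d_k$-interval $[w',v']$. Then
$[w,v']$ is a $d_{k+1}^-$-interval, and (D1) applies again.
\end{proof}

\noindent
{\bf Concluding Remarks}\quad
Lemma~\ref{lem:limit} allows arbitrary gaps $e_{j+1}-e_j$. It therefore
treats a long double-tailed diamond exactly like a $2\times2$ square. This
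is why heads and tails need no separate identity, and why Proctor's
classification is never used.

Similar product formulas occur for vertex functions of zero-dimensional
quiver varieties. Cases of types $A$ and $D$ are proved with Macdonald
polynomials in \cite{DS,DJ}. A general formula is conjectured in
\cite{DKL}, which also reports work in progress by Nakajima, Okounkov and
Zhou on types $ADE$. In that subject, transformations of Kajihara type
appear as wall-crossing formulas \cite{Yos}, and this analogy suggested
summing over one color at a time.

\end{document}
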